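\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\def\C{\mathbb C}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\h{{\mathcal H}}
\def\F{{\mathcal F}}
\def\w{{\bf w}}
\def\vare{\varepsilon}
\def\bp{\par{\sc Proof: }}
\def\ep{{}\hfill $\Box$ \vskip 5pt \par}
\def\bs{\vskip 12pt}

\begin{document}
\title{Duality for spaces of Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<p<2$, we prove that a Dirichlet series defines a bounded
functional on the Hardy space $\h^p$ whenever a certain randomization
of it has a finite moment of order $4/p$. The exponent is best
possible. We also prove sharp forms of this duality for two related
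spaces of Dirichlet series.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $f(s)=\sum a_n n^{-s}$ and $g(s)=\sum b_n n^{-s}$ be Dirichlet
polynomials. The subject of this paper is the pairing
\begin{equation}\label{eq01}
[f,g] \ =\ \sum_n a_n b_n \ =\ \lim_{T\to\infty}\frac1{2T}
\int_{-T}^T f(it)\,g(-it)\,dt ,
\end{equation}
and the question of which mean values of $f$ and $g$ control it.

Up to a complex conjugation, (\ref{eq01}) is the inner product of the
Hilbert space $\h^2$ of H.~Hedenmalm, P.~Lindqvist and K.~Seip
\cite{hls}. Plancherel formulas like (\ref{eq01}) are the main tool in
J.~E.~McCarthy's study \cite{mcc} of the weighted spaces
$$
\h_\w \ =\ \Big\{ \sum a_n n^{-s} \ \Big|\ \sum |a_n|^2 w_n<\infty \Big\}.
$$
They also led F.~Bayart \cite{bay} to define the Hardy space $\h^p$ as
the completion of the Dirichlet polynomials with respect to
$$
\|f\|_p \ =\ \Big( \lim_{T\to\infty}\frac1{2T}\int_{-T}^T |f(it)|^p\,dt
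\Big)^{1/p}.
$$
The dual of $\h^p$ is not known for any $p\neq2$, and this lies behind
several of the main problems about these spaces (see \cite{ss}).

\bs
We first recall some standard facts. Primes will be denoted by $\ell$,
and normalized Lebesgue measure on a torus $\T^d$ by $m$. If $f$
involves only the primes $\ell_1,\dots,\ell_d$, then H.~Bohr's
substitution $z_j=\ell_j^{-s}$ turns it into a polynomial in $d$
variables, which we also call $f$. By Kronecker's theorem, $\|f\|_p$
is the norm of this polynomial in $L^p(\T^d)$, and
$\|f\|_\infty=\sup_t|f(it)|$ is its maximum modulus on $\T^d$. The
latter is also the norm of $f$ as a multiplier of $\h^2$ \cite{hls}.
Conjugating the coefficients changes none of the norms in this paper.

Both the norms and the pairing are multiplicative over products of
polynomials in disjoint sets of variables. So if an estimate such as
$|[f,g]|\le C\|f\|_p\|g\|_q$ holds in every dimension, then it holds
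with $C=1$. It follows easily that no such estimate is true beyond
the range $1/p+1/q\le1$ of H\"older's inequality
(Proposition~\ref{propsharp}).

\bs
There is nevertheless evidence that the exponent conjugate to $p$
ought to be $4/p$. J.~Marzo and Seip \cite{ms} observed that a series
with multiplicative coefficients that lies in the dual of $\h^1$ must
lie in $\h^4$. A.~Bondarenko, O.~F.~Brevig, E.~Saksman and Seip
\cite{bbss} showed that, for $0<p\le2$, the series
\begin{equation}\label{eq02}
1+\sum_{n=2}^\infty \frac{1}{\sqrt n\,(\log n)^\tau}\, n^{-s}
\end{equation}
belongs both to $(\h^p)^*$ and to $\h^{4/p}$ if $\tau>1/p$, and to
neither if $\tau<1/p$. They named the phenomenon \emph{contractive
symmetry}, and associated it with multiplicative or almost
multiplicative coefficients.

Two general estimates point in the same direction. The first is the
Hardy-Littlewood inequality, which in dual form reads
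\begin{equation}\label{eq03}
|[f,g]| \ \le\ \|f\|_p\,\Big(\sum |b_n|^2 d_{2/p}(n)\Big)^{1/2},
\qquad 0<p\le 2,
\end{equation}
where $d_k(n)$ is the $n^{\rm th}$ coefficient of $\zeta^k$. It is due
to H.~Helson \cite{hel} for $p=1$, and follows for all $p$ from a
theorem of A.~Kulikov \cite{kul}. It sees only the moduli of the
$b_n$. The second is the recent theorem that $g$ is in $(\h^1)^*$ if
the matrix $(b_{jn})_{j,n\ge1}$ is in the Schatten class $S_4$
\cite{s4}; K.~Bampouras \cite{bam} showed that no larger Schatten class
will do. This does detect cancellation among the $b_n$, and it is the
closest earlier result to ours. It concerns only $p=1$.

\bs
Our main result, Theorem~\ref{thmmain}, says that the duality between
$p$ and $4/p$ holds for every $0<p<2$ and for arbitrary coefficients:
$$
\Big|\sum a_nb_n\Big| \ \le\ \|f\|_p\,
\Big(\E\Big|\sum b_n X(n)\Big|^{4/p}\Big)^{p/4}.
$$
Here $X$ is a random multiplicative function, depending on $p$, whose
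values at the square-free integers are orthonormal. If $X(\ell)$ were
uniform on $\T$ and $X$ were completely multiplicative, the last
factor would be $\|g\|_{4/p}$. In our $X$, each prime is kept only with
a fixed probability, and is rescaled so that it still has variance
one. Neither the exponent nor the variance can be lowered.

The theorem produces functionals that (\ref{eq03}) cannot. For
instance, if random signs are inserted in (\ref{eq02}), then the series
is almost surely in the dual of every $\h^p$ as soon as $\tau>1/2$
(Corollary~\ref{corsigns}). Our condition is sufficient but is not
claimed to be necessary; we do not obtain a full description of
$(\h^p)^*$.

\bs
In Section~\ref{secfock} we treat the space $\h_\w$ whose Plancherel
formula is a Gaussian integral. There the duality holds with the same
family of norms on both sides, and the logarithm of the $p$-norm is a
convex function of $\log p$. In Section~\ref{secsq} we reach the
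endpoint $(\infty,0)$, with no randomization, for series supported on
the square-free integers.

\section{Hardy Spaces}\label{sechardy}

In this section we fix $0<p<2$, and put
$$
q \ =\ \frac4p , \qquad k \ =\ \frac2p \ =\ \frac q2 \ >\ 1 .
$$
All constants, including those implied by $O(\cdot)$, depend only on
$p$.

Let $R\ge2$. Take independent random variables $\xi,\chi_1,\chi_2,\dots$,
where each $\chi_j$ is uniformly distributed on $\T$, and $\xi$ is $1$
with probability $R^{-2}$ and $0$ otherwise. Set
\begin{equation}\label{eq11}
X_0=1,\qquad X_1=R\,\xi\,\chi_1,\qquad
X_j=R\,j^{k+2}\chi_j\quad (j\ge2).
\end{equation}
Let $X$ be the multiplicative function for which the sequences
$(X(\ell^j))_{j\ge0}$, as $\ell$ runs over the primes, are independent
copies of $(X_j)_{j\ge0}$. Then $\E|X(n)|^2=1$ for square-free $n$, and
$|X(n)|$ is bounded by a fixed power of the number of divisors of $n$.
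We write
$$
g(X)=\sum b_nX(n),\qquad \|g(X)\|_q=\big(\E|g(X)|^q\big)^{1/q}.
$$

\begin{theorem}\label{thmmain}
Let $0<p<2$, and let $R$ be sufficiently large in terms of $p$. Then,
for all Dirichlet polynomials $f$ and $g$,
\begin{equation}\label{eq12}
|[f,g]| \ \le\ \|f\|_p\ \|g(X)\|_{4/p}.
\end{equation}
\end{theorem}

Consequently an infinite series $g$ is in $(\h^p)^*$ whenever the
partial sums of $g(X)$ are bounded in $L^{4/p}$.

As in \cite{bay} and \cite{hel}, we shall argue one prime at a time.
Minkowski's inequality, which drives the induction there, is replaced
by a change of density. This requires two lemmas in one variable. In
both, $(c_j)_{j\ge1}$ is a finitely supported complex sequence, and
$$
\beta=\sum_{j\ge2}j^{k+1}|c_j|,\qquad
\theta(x)=\begin{cases} x^4, & 0\le x\le1,\\ x^q,& x\ge1,\end{cases}
$$
$$
\Gamma_K(c) \ =\ 1+k^2|c_1|^2+K\big(\theta(|c_1|)+\beta^2+\beta^q\big).
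$$

\begin{lemma}\label{lemmodel}
Given $K>0$, every sufficiently large $R$ satisfies
$$
\E\Big|1+\sum_{j\ge1}c_jX_j\Big|^q \ \ge\ \Gamma_K(c)
\qquad\mbox{for all } c .
$$
\end{lemma}

\bp
Let $M_\nu(r)=\int_\T|1+rz|^\nu dm$. The Laplacian of $|1+w|^q$ is
$q^2|1+w|^{q-2}$, so Green's formula gives
$$
D(r)\ :=\ M_q(r)-1-k^2r^2 \ =\
q^2\int_0^r\big(M_{q-2}(t)-1\big)\,t\log\frac rt\,dt .
$$
Since $\int\log|1+tz|\,dm\ge0$, Jensen's inequality shows that
$M_{q-2}(t)>1$ for $t>0$. Hence $D(r)>0$ for $r>0$. Moreover
$D(r)\sim\binom k2^2r^4$ as $r\to0$, and $D(r)\sim r^q$ as
$r\to\infty$. So $D\ge\kappa\,\theta$ for some $\kappa>0$. Now
$\theta(Rx)\ge R^{\min(4,q)}\theta(x)$, and therefore
\begin{eqnarray*}
\E|1+c_1X_1|^q &=& 1+k^2|c_1|^2+R^{-2}D(R|c_1|)\\
&\ge& 1+k^2|c_1|^2+\kappa R^{\min(4,q)-2}\,\theta(|c_1|).
\end{eqnarray*}

The variable $Y=\sum_{j\ge2}c_jX_j$ is independent of $X_1$ and has
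mean zero, and $\E|Y|^2\ge R^2\beta^2$ by the Cauchy-Schwarz
inequality. By convexity, $\E|x+Y|^q\ge|x|^q$ for all $x$ in $\C$.
When $x=1$ we have the better bound
$$
\E|1+Y|^q\ \ge\ (1+R^2\beta^2)^k\ \ge\ 1+\tfrac12R^2(\beta^2+\beta^q).
$$
As $X_1=0$ with probability at least $1/2$, we get
$$
\E|1+c_1X_1+Y|^q\ \ge\ \E|1+c_1X_1|^q+\tfrac14R^2(\beta^2+\beta^q).
$$
The lemma follows, because $q>2$.
\ep

The next lemma is where the relation $pq=4$ is used. It is essential
that $\rho$ and the $\psi_j$ do not depend on $c$.

\begin{lemma}\label{lemrep}
There is a constant $K$ with the following property. For every entire
function $h$ without zeros, there exist a continuous function $\rho>0$
on $\T$ with $\int\rho\,dm=1$, and trigonometric polynomials
$\psi_0,\psi_1,\dots$, such that

\noindent
(i) For every entire $\Psi$, the $j^{\,\rm th}$ Taylor coefficient of
$h\Psi$ is $\int\Psi\psi_j\,dm$.

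\noindent
(ii) For every $c$,
$$
I\ :=\ \int_\T\Big|\psi_0+\sum_{j\ge1}c_j\psi_j\Big|^q\rho^{1-q}\,dm
\ \le\ \|h\|_p^q\ \Gamma_K(c).
$$
\end{lemma}

\bp
The statement is homogeneous in $h$. It is also invariant under
rotation of $z$, since $\Gamma_K(c)$ depends only on the moduli of the
$c_j$. So we may assume that $h=\sum h_jz^j$ has $h_0=1$ and
$h_1\ge0$. Write
$$
\eta\ =\ h^{1/k}\ =\ 1+\sum_{j\ge1}\eta_jz^j,\qquad a=\eta_1,\qquad
b^2=\sum_{j\ge2}|\eta_j|^2,\qquad \vare^2=a^2+b^2 ,
$$
with $b,\vare\ge0$. Then $h_1=ka$, and
\begin{equation}\label{eq13}
\|h\|_p^q\ =\ (1+\vare^2)^{k^2}\ \ge\ 1+k^2\vare^2 .
\end{equation}

We begin by estimating $h_j$ for $j\ge1$. On the disk
$|z|^2\le j/(j+1)$ we have $|\eta-1|\le t$, where $t=\vare\sqrt j$. So
$|h|\le(1+t)^k$ there. On the same disk, $|h-1-k(\eta-1)|$ is $O(t^2)$
if $t\le\frac12$, and is $O(t^{2k})$ if $t>\frac12$. Cauchy's
estimates now give
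\begin{eqnarray}
h_j &=& O(j^k\|h\|_p), \label{eq14}\\
h_j &=& k\eta_j+O(j^k\vare^2)\qquad\mbox{if }\vare\le1. \label{eq15}
\end{eqnarray}

For a number $0\le\lambda\le\frac12$, to be chosen in terms of $h$,
define
$$
\rho=\frac{|1+\lambda z|^2}{1+\lambda^2},\qquad \psi_0=1+\lambda z,\qquad
\psi_j=\sum_{i=0}^jh_{j-i}\,\bar z^{\,i}\quad(j\ge1).
$$
Then (i) holds for any $\lambda$. By (\ref{eq14}),
\begin{equation}\label{eq16}
\|\psi_j\|_\infty\ =\ O(j^{k+1}\|h\|_p),\qquad j\ge1,
\end{equation}
so $I=O\big((1+|c_1|+\beta)^q\|h\|_p^q\big)$. This proves (ii) when
$|c_1|+\beta$ exceeds any fixed positive constant, provided $K$ is
large. It remains to prove (ii) when $|c_1|+\beta$ is smaller than a
constant of our choice. There are two cases, separated by a constant
$\delta>0$ that is determined in the first.

\vskip 5pt
Case (A): $\vare\le\delta$. Suppose for now that $0\le\lambda\le a$,
and that $\vare$, $|c_1|$ and $\beta$ are at most a small constant
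$\delta_0\le\frac12$. Put
$$
U=1+\lambda z+c_1(ka+\bar z),\qquad S=\sum_{j\ge2}c_j\psi_j,\qquad
\sigma=\vare+|c_1| ,
$$
so that $I=\int|U+S|^q\rho^{1-q}dm$. Consider first
$$
I_0\ :=\ \int|U|^q\rho^{1-q}dm\ =\ (1+\lambda^2)^{2k-1}\int|V|^2dm,
\qquad V=U^k(1+\lambda z)^{1-2k}.
$$
Expand $V$ in powers of $(a,\lambda,c_1)$. The term of order zero is
$1$, the term of order one is $(1-k)\lambda z+kc_1\bar z$, and the term
of order two has mean
$$
k^2ac_1+k(k-1)\lambda c_1+k(1-2k)\lambda c_1\ =\ k^2(a-\lambda)c_1 .
$$
The substitution $z\mapsto-z$ shows that $I_0$ is an even function of
$(a,\lambda,c_1)$, so it has no terms of order three. As
$(1-k)^2+(2k-1)=k^2$, we obtain
\begin{equation}\label{eq17}
I_0\ =\ 1+k^2\big(|c_1|^2+\lambda^2+2(a-\lambda)\,\Re c_1\big)+O(\sigma^4).
\end{equation}

Next we restore $S$. By (\ref{eq16}), $\|S\|_\infty=O(\beta)$, so
Taylor's theorem yields
$$
I\ =\ I_0+q\,\Re\int WS\,dm+O(\beta^2),\qquad
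W=|U|^{q-2}\,\overline U\,\rho^{1-q}.
$$
Uniformly on $\T$, we have $W=1+\alpha_1z+\alpha_2\bar z+O(\sigma^2)$,
where $\alpha_1$ and $\alpha_2$ are independent of $z$ and are
$O(\sigma)$. Furthermore $\int\bar zS\,dm=0$, and (\ref{eq15}) gives
$$
\int S\,dm=\sum_{j\ge2}c_jh_j=O\big(\beta(b+\vare^2)\big),\qquad
\int zS\,dm=\sum_{j\ge2}c_jh_{j-1}=O(\beta\vare).
$$
Thus $I=I_0+O(b\beta+\sigma^2\beta+\beta^2)$. Combining this with
(\ref{eq17}), we find a constant $C_0$, independent of $\lambda$, such
that
\begin{eqnarray}
I &\le& 1+k^2\big(|c_1|^2+\lambda^2+2(a-\lambda)|c_1|\big)\nonumber\\
&&\qquad +\ C_0\big(a^4+b^4+|c_1|^4+b\beta+\beta^2\big).\label{eq18}
\end{eqnarray}

Now fix $\delta\le\delta_0$ with $4C_0\delta^2\le1$, and choose
$$
\lambda\ =\ a-2C_0a^3 .
$$
Then $0\le\lambda\le a$, and $\lambda^2\le a^2-2C_0a^4$. Since
$4a^3|c_1|\le a^4+27|c_1|^4$,
$$
\lambda^2+2(a-\lambda)|c_1|\ \le\ a^2-C_0a^4+27C_0|c_1|^4 .
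$$
Also $C_0(b^4+b\beta)\le\frac12b^2+C_0^2\beta^2$. As $k>1$,
inequality (\ref{eq18}) therefore gives
$$
I\ \le\ 1+k^2\vare^2+k^2|c_1|^2+K\big(|c_1|^4+\beta^2\big)
$$
for a suitable $K$. By (\ref{eq13}), this implies (ii).

\vskip 5pt
Case (B): $\vare>\delta$. Choose $\lambda=0$, so that
$\rho=\psi_0=1$. By (\ref{eq13}) and (\ref{eq16}),
$$
I^{1/q}\ \le\ \|h\|_p\Big((1+\delta^2)^{-k/2}+O(|c_1|+\beta)\Big),
$$
and this is at most $\|h\|_p$ when $|c_1|+\beta$ is small enough.
\ep

{\sc Proof of Theorem~\ref{thmmain}: }
Take $K$ from Lemma~\ref{lemrep}, and then $R$ from
Lemma~\ref{lemmodel}. For each $h$, the two lemmas give
\begin{equation}\label{eq19}
\int_\T\Big|\sum_{j\ge0}c_j\psi_j\Big|^q\rho^{1-q}\,dm\ \le\
\|h\|_p^q\ \E\Big|\sum_{j\ge0}c_jX_j\Big|^q
\end{equation}
when $c_0=1$. By homogeneity and continuity, (\ref{eq19}) holds for
every $c_0$.

We prove (\ref{eq12}) by induction on the number $d$ of variables, the
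case $d=0$ being trivial. Call the last variable $z$. Let $f_z$ be the
polynomial in the other $d-1$ variables obtained from $f$ by fixing
$z$, and write $g=\sum_jg_jz^j$. The function $F(z)=\|f_z\|_p$ is
continuous on $\T$, and $\int F^pdm=\|f\|_p^p$. Given $\vare>0$,
approximate $\vare+\log(F+\vare)$ to within $\vare$ by the real part of
a polynomial $P$, and let $h=e^P$. Then
\begin{equation}\label{eq110}
F\ \le\ |h|\ \le\ e^{2\vare}(F+\vare)\qquad\mbox{on }\T .
\end{equation}

Let $\rho$ and $\psi_j$ correspond to this $h$. The number $[f,g]$ is
the sum over $j$ of the $j^{\rm th}$ Taylor coefficient of the
polynomial $z\mapsto[f_z,g_j]$. Applying Lemma~\ref{lemrep}(i) with
$\Psi(z)=[f_z,g_j]/h(z)$, and summing, we get
$$
[f,g]\ =\ \int_\T\frac1{h(z)}\,\Big[f_z,\ \sum_j\psi_j(z)g_j\Big]\,dm(z).
$$
Use the inductive hypothesis and (\ref{eq110}) at each $z$, and then
H\"older's inequality with respect to the probability measure
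$\rho\,dm$:
\begin{eqnarray*}
|[f,g]| &\le& \int_\T\Big\|\sum_j\psi_j(z)g_j(X)\Big\|_q\,dm(z)\\
&\le& \Big(\E\int_\T\Big|\sum_jg_j(X)\,\psi_j\Big|^q\rho^{1-q}\,dm\Big)^{1/q}.
\end{eqnarray*}
The variables $g_j(X)$ are independent of the values of $X$ at the
powers of the last prime. So by (\ref{eq19}), with $c_j=g_j(X)$, the
last expression is at most $\|h\|_p\|g(X)\|_q$. By (\ref{eq110}),
$\|h\|_p$ tends to $\|f\|_p$ as $\vare$ tends to $0$.
\ep

\bs
Taking $b_n=\bar a_n$ gives a lower bound for low moments in terms of
high ones:
$$
\|f\|_2^2\ \le\ \|f\|_p\,\|f(X)\|_{4/p}.
$$
Here is an application to functionals. For $p>1$ it follows from the
inequalities of H\"older and Khintchine; its interest is that $p$ may
be arbitrarily small.

\begin{cor}\label{corsigns}
Suppose that $|b_n|$ is non-increasing and $\sum|b_n|^2<\infty$. Then,
for almost every choice of signs, $\sum\pm b_nn^{-s}$ defines a bounded
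linear functional on $\h^p$ for every $p>0$.
\end{cor}

\bp
It is enough to treat $p=2/k$, with $k\ge2$ an integer. Write
$|X(n)|^2=\sum_{r|n}v(r)$. Then $v$ is multiplicative,
$|v(\ell^j)|\le R^2j^{2k+4}$ for $j\ge1$, and $\E\,v(\ell)=0$. We have
$$
\E\Big(\sum_{n\le N}|X(n)|^2\Big)^k
=\E\Big(\sum_rv(r)\Big\lfloor\frac Nr\Big\rfloor\Big)^k
\le N^k\sum_{r_1,\dots,r_k}\frac{|\E\,v(r_1)\cdots v(r_k)|}{r_1\cdots r_k}.
$$
The last sum is an Euler product. In the factor at $\ell$, the terms
with $r_1\cdots r_k=\ell$ vanish, so the factor is $1+O(\ell^{-2})$.
Hence $\sum_{n\le N}|X(n)|^2$ has $L^k$ norm $O(N)$. Summation by parts
and the triangle inequality then show that
$\sum_{n\le N}|b_nX(n)|^2$ has $L^k$ norm $O(\sum|b_n|^2)$.

Let $g_N$ be the $N^{\rm th}$ partial sum of $g=\sum\pm b_nn^{-s}$, let
$\|\cdot\|_*$ be the norm of $(\h^p)^*$, and let $\E_\pm$ be the average
over the signs. By Theorem~\ref{thmmain} and Khintchine's inequality,
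$$
\E_\pm\|g_N\|_*^{2k}\ \le\ C\,\E\Big(\sum_{n\le N}|b_nX(n)|^2\Big)^k
\ \le\ C'\Big(\sum|b_n|^2\Big)^k .
$$
Testing on Dirichlet polynomials gives
$\|g\|_*\le\liminf\|g_N\|_*$, and Fatou's lemma finishes the proof.
\ep

No criterion that involves only the moduli of the $b_n$ can prove
this, since with all signs positive (\ref{eq02}) is not in $(\h^p)^*$
when $\tau<1/p$.

\bs
We close the section by showing that some change in the norm of $g$ is
necessary in Theorem~\ref{thmmain}, and that its exponent and variance
are optimal.

\begin{prop}\label{propsharp}
Let $r$ and $r'$ be positive and finite.

\noindent
(i) If $|[f,g]|\le C\|f\|_r\|g\|_{r'}$ for all Dirichlet polynomials,
then $1/r+1/r'\le1$.

\noindent
(ii) Let $Y$ be a random multiplicative function whose values at the
primes are independent, identically distributed, bounded and rotation
invariant, with variance $\nu$. If
$|[f,g]|\le C\|f\|_r\|g(Y)\|_{r'}$ for all Dirichlet polynomials
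supported on the square-free integers, then $\nu\ge1$ and
$\nu rr'\ge4$.
\end{prop}

\bp
As explained in the Introduction, we may take $C=1$. Let $x$ and $y$
be small real numbers.

For (i), take $f=z+x(1+z^2)$ and $g=z+y(1+z^2)$. Then $[f,g]=1+2xy$,
and $\|f\|_r=1+(r-1)x^2+O(x^4)$. So
$2xy\le(r-1)x^2+(r'-1)y^2$ for all real $x$ and $y$. This forces
$r,r'>1$ and $(r-1)(r'-1)\ge1$.

For (ii), the choice $f=1+xz$, $g=1+yz$ leads in the same way to
$4xy\le rx^2+\nu r'y^2$, so $\nu rr'\ge4$. Next let
$f=g=N^{-1/2}\sum_{i\le N}n_i^{-s}$, where the $n_i$ are pairwise
coprime and each is a product of $j$ distinct primes. Letting
$N\to\infty$ and using the central limit theorem, we get
$1\le\nu^{j/2}\|Z\|_r\|Z\|_{r'}$, where $Z$ is a standard complex
Gaussian. As $j$ is arbitrary, $\nu\ge1$.
\ep

\section{Fock-like Spaces}\label{secfock}

For $n=\ell_1^{\alpha_1}\cdots\ell_d^{\alpha_d}$, let
$w_n=\alpha_1!\cdots\alpha_d!$. The reproducing kernel of $\h_\w$ is
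then $\exp\sum_\ell\ell^{-s-\bar u}$, which differs from
$\zeta(s+\bar u)$ by a bounded factor with bounded reciprocal. Let $Z$
be the completely multiplicative function whose values at the primes
are independent complex Gaussians, each with density
$\pi^{-1}e^{-|z|^2}$. Put
$$
[f,g]_\w\ =\ \sum a_nb_nw_n,\qquad
\|f\|_{\F^p}\ =\ \big(\E|f(Z)|^p\big)^{1/p}.
$$
The Plancherel formula for $\h_\w$ says that its norm is
$\|\cdot\|_{\F^2}$. After Bohr's substitution, $\|f\|_{\F^p}$ is the
$L^p$ norm of a polynomial with respect to Gaussian measure on $\C^d$.
The classical duality for these norms uses H\"older's exponents and
rescales the Gaussian, and its constants grow exponentially with $d$
(W.~Gryc and T.~Kemp \cite{gk}). With the exponent $4/p$ we have the
following inequality in all dimensions.

\begin{theorem}\label{thmfock}
For every $0<p<\infty$ and all Dirichlet polynomials $f$ and $g$,
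$$
|[f,g]_\w|\ \le\ \|f\|_{\F^p}\,\|g\|_{\F^{4/p}} .
$$
\end{theorem}

The proof is a maximum principle for heat flows in doubled variables,
in the spirit of C.~Borell's proof of Ehrhard's inequality \cite{bor}.

\vskip 5pt
\bp
Let $q=4/p$, let $\vare>0$, and let the integer $N$ exceed the degrees
of $f$ and $g$ as polynomials on $\C^d$. Regard $Z$ as a Gaussian
vector in $\C^d$. Define
\begin{equation}\label{eq21}
F(z)\ =\ \big(|f(z)|^2+\vare(1+|z|^2)^N\big)^{1/2},
\end{equation}
and define $G$ from $g$ in the same way. For $0\le t\le1$, let
$$
u(t,z)=\frac1p\log\E\,F(z+\sqrt t\,Z)^p,\qquad
v(t,w)=\frac1q\log\E\,G(w+\sqrt t\,Z)^q .
$$
These functions are continuous, and are smooth for $t>0$. The heat
equation for $e^{pu}$ and $e^{qv}$ gives
\begin{equation}\label{eq22}
u_t=\sum_j\big(u_{z_j\bar z_j}+p|u_{z_j}|^2\big),\qquad
v_t=\sum_j\big(v_{w_j\bar w_j}+q|v_{w_j}|^2\big).
\end{equation}
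Let $\Phi$ be the polynomial
$$
\Phi(t,z,w)\ =\ \exp\Big(t\sum_j\frac{\partial^2}{\partial z_j\partial w_j}
\Big)f(z)g(w).
$$
Then $\Phi(1,0,0)=[f,g]_\w$. It is enough to show that
$$
Q\ :=\ |\Phi|\,e^{-u-v-\vare t}\ \le\ 1\qquad\mbox{on }[0,1]\times\C^{2d},
$$
for we can then evaluate at $(1,0,0)$ and let $\vare$ tend to $0$.

Clearly $Q\le1$ when $t=0$. Uniformly in $t$, the functions $e^u$ and
$e^v$ are bounded below by positive multiples of $(1+|z|)^N$ and
$(1+|w|)^N$, so $Q$ tends to $0$ at infinity. Thus if $Q$ exceeds $1$
anywhere, it attains its maximum at a point where $t>0$ and
$\Phi\ne0$. Let $\phi$ be a branch of $\log\Phi$ near that point. At
the point, the first derivative tests give
$$
\phi_{z_j}=2u_{z_j},\qquad \phi_{w_j}=2v_{w_j},\qquad
\Re\phi_t\ \ge\ u_t+v_t+\vare .
$$
Now replace $(z_j,w_j)$ by $(z_j+\omega,\,w_j+\bar\omega)$. The
Laplacian of $\log Q$ in $\omega$ is non-positive at $\omega=0$, which
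says that
$$
\Re\phi_{z_jw_j}\ \le\ u_{z_j\bar z_j}+v_{w_j\bar w_j}.
$$
Since $pq=4$, we also have
$$
|\phi_{z_j}\phi_{w_j}|\ =\ 4|u_{z_j}||v_{w_j}|\ \le\
p|u_{z_j}|^2+q|v_{w_j}|^2 .
$$
But $\phi_t=\sum_j(\phi_{z_jw_j}+\phi_{z_j}\phi_{w_j})$. So
(\ref{eq22}) yields $\Re\phi_t\le u_t+v_t$, a contradiction.
\ep

The exponent is sharp, as one sees by approximating $f=e^{xz}$ and
$g=e^{yz}$ by polynomials. For $x,y>0$, these have $[f,g]_\w=e^{xy}$
and $\|f\|_{\F^p}=e^{px^2/4}$.

\bs
On any measure space, the logarithm of the $L^p$ norm is convex in
$1/p$, and H\"older's conjugate exponent comes from reflecting $1/p$
about $1/2$. The map $p\mapsto4/p$ reflects $\log p$ about $\log2$, and
there is a convexity theorem to match.

We shall need the variational formula of M.~Bou\'e and P.~Dupuis
\cite{bd}, in the form given in \cite[Lemma 1]{chen}. Let $B$ be
Brownian motion in $\C^d$, normalized so that $B_1$ has the law of $Z$.
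If $u$ is a real Lipschitz function on $\C^d$, then
\begin{equation}\label{eq23}
\log\E\,e^{u(B_1)}\ =\ \sup_a\ \E\Big[u\Big(B_1+\int_0^1a_t\,dt\Big)
-\int_0^1|a_t|^2dt\Big],
\end{equation}
where $a$ runs over the progressively measurable $\C^d$-valued
processes with $\E\int_0^1|a_t|^2dt<\infty$. W.-K.~Chen \cite{chen}
used this to show that $p^{-1}\log\E\,e^{pu}$ is convex in $p$ when $u$
is convex. The next proof adapts his argument to plurisubharmonic
functions.

\begin{theorem}\label{thmconvex}
For every non-zero Dirichlet polynomial $f$, the function
$\log\|f\|_{\F^p}$ is a convex function of $\log p$ for $0<p<\infty$.
\end{theorem}

\bp
With $F$ as in (\ref{eq21}), the function $u=\log F$ is Lipschitz and
plurisubharmonic. For a process $a$ and a complex number $r$, let
$$
\Lambda_a(r)\ =\ \E\Big[u\Big(B_1+r\int_0^1a_t\,dt\Big)-\int_0^1|a_t|^2dt\Big].
$$
This is a continuous subharmonic function of $r$. Apply (\ref{eq23}) to
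$pu$, and note that the class of processes is invariant under
multiplication by non-zero complex numbers. We get
$$
\frac1p\log\E\,F(Z)^p\ =\ \sup_a\ \max_{|r|=\sqrt p}\Lambda_a(r).
$$
By Hadamard's three circles theorem, each maximum is convex in
$\log p$, and hence so is their supremum. Now let $\vare$ tend to $0$.
\ep

\section{A Space of Dirichlet series on the square-free integers}
\label{secsq}

Call a Dirichlet polynomial \emph{square-free} if its coefficients
vanish off the square-free integers. Such polynomials span the
subspace of $\h^2$ with kernel $\zeta(s+\bar u)/\zeta(2s+2\bar u)$.
Under Bohr's substitution they become the polynomials of degree at most
one in each variable.

As $p$ decreases to $0$, the conjugate exponent $4/p$ tends to
infinity, and $\|g\|_p$ decreases to the Mahler measure
$$
\|g\|_0\ =\ \exp\int_{\T^d}\log|g|\,dm .
$$
For square-free polynomials the duality survives at this endpoint, with
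the ordinary norms. The argument is related to the contraction lemma
of T.~Asano \cite{asa}, and to the inequality of N.~G.~de Bruijn and
T.~A.~Springer \cite{dbs} for the Mahler measure of a composition of
polynomials in one variable.

\begin{theorem}\label{thmsq}
If $f$ and $g$ are square-free Dirichlet polynomials, then
$$
|[f,g]|\ \le\ \|f\|_\infty\,\|g\|_0 .
$$
\end{theorem}

\bp
We use induction on the number of variables; with none, there is
nothing to prove. Single out the last variable, calling it $z$ in $f$
and $w$ in $g$, and write $f=f_0+zf_1$ and $g=g_0+wg_1$. Then
$$
[f_0+zf_1,\ g_0+wg_1]\ =\ A+Bz+Cw+Dzw,
$$
where $A+D=[f,g]$. Apply the inductive hypothesis for fixed $z$ and $w$
in $\T$, and maximize over $z$. This gives
\begin{equation}\label{eq31}
|A+Cw|+|B+Dw|\ \le\ \|f\|_\infty\,\|g_0+wg_1\|_0 .
\end{equation}
Now take the geometric mean of (\ref{eq31}) over $w$ in $\T$. On the
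right we get $\|f\|_\infty\|g\|_0$. The geometric mean of a sum of
non-negative functions is at least the sum of their geometric means.
So, by Jensen's formula, on the left we get at least
$$
\max(|A|,|C|)+\max(|B|,|D|)\ \ge\ |A+D| .
$$
\ep

Equality holds when $f=g=\prod_{\ell\le x}(1+\ell^{-s})$. The theorem
fails once squares are allowed: for small $x>0$, the polynomials $f=z$
and $g=z+x(1+z^2)$ have $[f,g]=1$ and $\|g\|_0<1$.

\begin{cor}\label{corsq}
Let $f$ be a square-free Dirichlet polynomial with $\|f\|_\infty=1$.
Then $\|f\|_0\ge\|f\|_2^2$. Moreover, for $0<\vare<1$, the set of real
$t$ with $|f(it)|\le\vare$ has upper density at most
$2\log\|f\|_2/\log\vare$.
\end{cor}

\bp
For the first assertion, take $b_n=\bar a_n$ in Theorem~\ref{thmsq}.
Let $E$ be the closed subset of $\T^d$ on which $|f|\le\vare$. Since
$|f|\le1$, we have $\log\|f\|_0\le m(E)\log\vare$. The upper density in
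question is at most $m(E)$, by the Kronecker-Weyl theorem.
\ep

These bounds depend neither on the length of $f$ nor on the number of
primes that it involves.

\bs
The random function in Theorem~\ref{thmmain} was chosen to make the
proof short, and it is wasteful at the higher powers of a prime. We
expect the following to be the sharp form of that theorem.

\begin{conjecture}
Let $0<p<2$ and $k=2/p$. For primes $\ell$ and $j\ge1$, let
$Z_{\ell,j}$ be standard complex Gaussians, and let $\gamma_\ell$ have
density proportional to $x^ke^{-x}$ on $(0,\infty)$, all independently.
Then (\ref{eq12}) holds for the multiplicative function given by
$$
X(\ell^j)\ =\ \Big(\frac{d_k(\ell^j)}{\gamma_\ell}\Big)^{1/2}Z_{\ell,j}.
$$
\end{conjecture}

This $X$ also has variance one at the primes. If $g$ involves a single
prime, then $\|g(X)\|_{4/p}^2=\sum|b_n|^2d_k(n)$, by the unitary
invariance of Gaussian measure. In that case the conjecture is
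Kulikov's inequality (\ref{eq03}). We have not proved it for more than
one prime.

\end{document}
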